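\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda_{p,q}}
\newcommand{\web}{\lambda^{\mathrm{web}}_{p,q}}
\DeclareMathOperator{\dist}{dist}
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp error of the web function approximation]{The sharp error of the web function approximation on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A web function on a bounded convex domain $\Omega\subset\R^d$, $d\geq 2$, is a function of the distance $\delta$ to the boundary. Denote by $\lam(\Omega)$ the best constant in the inequality $\lambda\|u\|_{L^q}^p\leq\|\nabla u\|_{L^p}^p$ on $W^{1,p}_0(\Omega)$, and by $\web(\Omega)$ the best constant among web functions. For all $1<p<\infty$ and $1\leq q\leq p$ we show that
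\begin{equation*}
  \web(\Omega)<\frac{K_d}{K_1}\,\lam(\Omega)\,,
\end{equation*}
where $K_d$ is the value of $\lam\|\delta\|^p_{L^{pq/(p-q)}}$ on the $d$-dimensional ball. The constant is optimal, and no bound of this kind holds for $q>p$. The cases $q=p$ and $q=1$ answer questions of Fragal\`a, Gazzola and Lamboley~\cite{FGL}. Sharp constants had been found for $q=1$ when either $d=2$ or $p=2$. Along the way we prove that balls are the only maximizers of $\lam\|\delta\|^p_{L^{pq/(p-q)}}$ among convex domains.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $\Omega\subset\R^d$, $d\geq 2$, be a bounded convex domain, and set $\delta_\Omega(x)=\dist(x,\partial\Omega)$. For $1<p<\infty$ and $1\leq q\leq p$ consider
\begin{equation}\label{eq: def lambda}
  \lam(\Omega)=\inf_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^p_{L^p(\Omega)}}{\|u\|_{L^q(\Omega)}^p}\,.
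\end{equation}
For $q=p$ this is the principal frequency of the Dirichlet $p$-Laplacian. For $q=1$ the quantity $\tau_p=\lambda_{p,1}^{-1/(p-1)}$ is the $p$-torsional rigidity.

Since the work of P\'olya~\cite{Polya}, a standard way of bounding~\eqref{eq: def lambda} from above has been to admit only trial functions $u=\psi\circ\delta_\Omega$, which turns the problem into a one-dimensional one. Such functions are called \emph{web functions}~\cite{Gazzola}. We write $\web(\Omega)$ for the restricted infimum and put $w_p=(\lambda^{\mathrm{web}}_{p,1})^{-1/(p-1)}$. On a ball the restriction costs nothing. This paper determines how much it can cost on a general convex domain.

The first sharp answer is due to Crasta, Fragal\`a and Gazzola~\cite{CFG}, who proved that $w_2/\tau_2>3/4$ in the plane. This was extended in two directions, by Crasta~\cite{Crasta} and by Fragal\`a, Gazzola and Lamboley~\cite{FGL} respectively:
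\begin{equation}\label{eq: known}
  \frac{w_2(\Omega)}{\tau_2(\Omega)}>\frac{d+1}{2d}\quad\mbox{for }d\geq 2\,,\qquad\qquad
  \frac{w_p(\Omega)}{\tau_p(\Omega)}>\frac{p'+1}{2^{p'}}\quad\mbox{for }d=2\,,
\end{equation}
where $p'=p/(p-1)$. Among the open problems in~\cite[Section~5]{FGL} are the following.
\begin{enumerate}
  \item Find the sharp upper bound for $\lambda^{\mathrm{web}}_{2,2}/\lambda_{2,2}$ among convex sets in $\R^d$.
  \item Find the inequalities satisfied by $w_p$ and $\tau_p$ among convex sets in higher dimensions.
  \item Decide whether sharp bounds for $\lambda^{\mathrm{web}}_{2,2}$ and for the ratio in (1) combine to give sharp bounds for $\lambda_{2,2}$.
\end{enumerate}
We answer these questions, and we do so for the whole scale $1\leq q\leq p$.

\subsection{Main results}
Throughout, $a\in(1,\infty]$ is defined by $1/a=1/q-1/p$. We write $r(\Omega)$ and $D(\Omega)$ for the inradius and the diameter, so that $\|\delta_\Omega\|_{L^\infty(\Omega)}=r(\Omega)$. The product $\lam(\Omega)\|\delta_\Omega\|^p_{L^a(\Omega)}$ is invariant under dilations. With $B^d$ the unit ball of $\R^d$, and $B^1=(-1,1)$, let
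\begin{equation*}
  K_d=\lam(B^d)\,\|\delta_{B^d}\|_{L^a(B^d)}^p\,.
\end{equation*}

\begin{theorem}\label{thm: ratio}
Let $d\geq 2$, $1<p<\infty$ and $1\leq q\leq p$. Every bounded convex domain $\Omega\subset\R^d$ satisfies
\begin{equation}\label{eq: ratio}
  1\leq\frac{\web(\Omega)}{\lam(\Omega)}<\frac{K_d}{K_1}\,.
\end{equation}
The lower bound is attained by balls, and the upper bound is approached along a family of flattening simplices.
\end{theorem}

At the two ends of the scale the constant is explicit. For $q=p$ it equals $\lambda_{p,p}(B^d)/\lambda_{p,p}(B^1)$. In particular, if $j_{\nu,1}$ is the first positive zero of the Bessel function $J_\nu$, then
\begin{equation*}
  \sup_\Omega\frac{\lambda^{\mathrm{web}}_{2,2}(\Omega)}{\lambda_{2,2}(\Omega)}=\frac{4j_{d/2-1,1}^2}{\pi^2}\,.
\end{equation*}
For $q=1$ we have $a=p'$ and $\tau_p(B^d)=d^{1-p'}|B^d|/(d+p')$. Hence $K_1=1$ and
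\begin{equation*}
  \inf_\Omega\frac{w_p(\Omega)}{\tau_p(\Omega)}=\frac{\Gamma(d+p')}{d^{p'}\,\Gamma(d)\,\Gamma(p'+1)}\,,
\end{equation*}
which contains both inequalities in~\eqref{eq: known}.

We obtain~\eqref{eq: ratio} by comparing numerator and denominator separately with the same moment of $\delta_\Omega$. Every bounded convex domain satisfies $r(\Omega)|\partial\Omega|\leq d|\Omega|$, and we call $\Omega$ \emph{tangential} if equality holds. Balls are tangential, and so are polytopes circumscribed about a ball, in particular all simplices.

\begin{theorem}\label{thm: moment}
Under the assumptions of Theorem~\ref{thm: ratio},
\begin{equation}\label{eq: moment}
  K_1<\lam(\Omega)\,\|\delta_\Omega\|_{L^a(\Omega)}^p\leq\web(\Omega)\,\|\delta_\Omega\|_{L^a(\Omega)}^p\leq K_d\,.
\end{equation}
The last inequality is an equality precisely when $\Omega$ is tangential. The last two are both equalities precisely when $\Omega$ is a ball.
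\end{theorem}

\begin{remark}\label{rem: credit}
We indicate which parts of~\eqref{eq: moment} have appeared before.
\begin{enumerate}
  \item The lower bound by $K_1$ is known. For $q=p$ it is the inequality of Hersch and Protter~\cite{Hersch,Protter}, extended to all $p$ by Kajikiya~\cite{Kajikiya}. For $q<p$ it is Makai's inequality~\cite{Makai} in the general form of Prinari and Zagati~\cite{PZ}. We reprove it in order to obtain strictness.
  \item A non-sharp upper bound for $\lam\|\delta_\Omega\|^p_{L^a}$ is contained in~\cite{BPZ}. For $(p,q)=(2,1)$ the sharp one was recently proved by Perelmuter~\cite{Perelmuter}, using a web trial function. For $q=p$ the bound $\lambda_{p,p}(\Omega)r(\Omega)^p\leq K_d$ is domain monotonicity, and its web version needs only a short argument. The substantial new step is the upper bound for $q<p$.
\end{enumerate}
\end{remark}

\subsection{Two consequences}
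Our first corollary concerns bounds in terms of volume and perimeter. Set
\begin{equation*}
  J(\Omega)=\Bigl(\frac{|\Omega|}{|\partial\Omega|}\Bigr)^{p}|\Omega|^{\frac pq-1}\,.
\end{equation*}

\begin{corollary}\label{cor: perimeter}
Under the assumptions of Theorem~\ref{thm: ratio},
\begin{equation}\label{eq: perimeter}
  \web(\Omega)J(\Omega)\geq\lam(B^d)J(B^d)\qquad\mbox{and}\qquad
  \lam(\Omega)J(\Omega)>\frac{K_1}{K_d}\,\lam(B^d)J(B^d)\,.
\end{equation}
Tangential domains give equality in the first inequality, and the constant in the second is optimal.
\end{corollary}

The second inequality is the first one combined with~\eqref{eq: ratio}, so the strategy proposed in question (3) does give a sharp result. For $q=1$ the corollary reads
\begin{equation*}
  w_p(\Omega)\leq\frac{d}{d+p'}\,\frac{|\Omega|^{p'+1}}{|\partial\Omega|^{p'}}\,,\qquad
  \tau_p(\Omega)<\frac{d^{p'}\,\Gamma(d+1)\,\Gamma(p'+1)}{\Gamma(d+p'+1)}\,\frac{|\Omega|^{p'+1}}{|\partial\Omega|^{p'}}\,.
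\end{equation*}
For $d=2$ these bounds are in~\cite{FGL}. For $p=2$ the second one is the higher-dimensional Makai inequality of Amato, Gavitone and Sannipoli~\cite{AGS}.

The second corollary describes the domains on which web functions perform worst.

\begin{corollary}\label{cor: sequences}
Let $\Omega_j\subset\R^d$ be bounded convex domains with $\web(\Omega_j)/\lam(\Omega_j)\to K_d/K_1$. Then
\begin{equation*}
  \frac{r(\Omega_j)}{D(\Omega_j)}\to0\qquad\mbox{and}\qquad\frac{r(\Omega_j)|\partial\Omega_j|}{d|\Omega_j|}\to1\,.
\end{equation*}
\end{corollary}

The restriction $q\leq p$ cannot be relaxed, see Remark~\ref{rem: q>p}.

\section{Proof of Theorems~\ref{thm: ratio} \&~\ref{thm: moment}}

We abbreviate $\delta=\delta_\Omega$ and $r=r(\Omega)$. For $0\leq t<r$ let $\Omega_t=\{x\in\Omega:\delta(x)>t\}$ and $P_\Omega(t)=|\partial\Omega_t|$. The function $P_\Omega$ is continuous and strictly decreasing. Since $\delta$ is concave,
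\begin{equation*}
  (1-\kappa)\Omega_s+\kappa\,\Omega_t\subset\Omega_{(1-\kappa)s+\kappa t}\,,\qquad 0\leq\kappa\leq 1\,.
\end{equation*}
By the Brunn--Minkowski inequalities for volume and surface area~\cite[Sections~7.1 and~7.4]{Schneider}, the functions $|\Omega_t|^{1/d}$ and $P_\Omega^{1/(d-1)}$ are therefore concave on $[0,r)$. In particular $P_\Omega(t)\geq|\partial\Omega|(1-t/r)^{d-1}$. Integrating in $t$, we see that
\begin{equation}\label{eq: tangential}
  \Omega\mbox{ is tangential}\quad\Longleftrightarrow\quad P_\Omega(t)=|\partial\Omega|(1-t/r)^{d-1}\mbox{ for all }t\in[0,r)\,.
\end{equation}

Place the origin at the centre of a largest inscribed ball. By concavity, on $\{\delta\leq r-\eps\}$ the function $\delta$ decreases along rays from the origin at a rate of at least $\eps/D(\Omega)$. It follows that
\begin{equation}\label{eq: coordinates}
  x\mapsto(x/|x|,\delta(x))\quad\mbox{is bi-Lipschitz from }\overline\Omega\setminus\Omega_{r-\eps}\mbox{ onto }\mathbb S^{d-1}\times[0,r-\eps]\,.
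\end{equation}
The set $\{\delta=r\}$ is convex with empty interior, and so has measure zero. Thus the profile $\psi$ of a web function in $W^{1,p}_0(\Omega)$ is locally absolutely continuous on $[0,r)$ and vanishes at $0$. By the coarea formula, $\web(\Omega)=\Lambda(P_\Omega)$, where
\begin{equation}\label{eq: def Lambda}
  \Lambda(P)=\inf_{\psi(0)=0}\frac{\int_0^r|\psi'|^pP\,dt}{\bigl(\int_0^r|\psi|^qP\,dt\bigr)^{p/q}}\,.
\end{equation}
Replacing $\psi$ by $\int_0^t\min\{|\psi'|,k\}$ and letting $k\to\infty$ shows that Lipschitz functions suffice in~\eqref{eq: def Lambda}. We also set
\begin{equation*}
  \mathcal K(P)=\Lambda(P)\Bigl(\int_0^rt^aP\,dt\Bigr)^{p/a}\quad\mbox{if }q<p\,,\qquad\quad\mathcal K(P)=\Lambda(P)\,r^p\quad\mbox{if }q=p\,.
\end{equation*}
Then $\mathcal K(P_\Omega)=\web(\Omega)\|\delta\|_{L^a(\Omega)}^p$. The functional $\mathcal K$ is unchanged if $P$ is multiplied by a constant or the variable $t$ is rescaled.

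By Schwarz symmetrization, the infimum~\eqref{eq: def lambda} on $B^d$ has a non-negative, radial, non-increasing minimizer $U(|x|)$. Hence $\web(B^d)=\lam(B^d)$ and
\begin{equation*}
  K_d=\mathcal K(P_0)\,,\qquad P_0(t)=(1-t)^{d-1}\,,\quad 0\leq t<1\,.
\end{equation*}
The Euler--Lagrange equation is
\begin{equation}\label{eq: EL}
  s^{d-1}|U'(s)|^{p-1}=c\int_0^s\sigma^{d-1}U(\sigma)^{q-1}\,d\sigma\,,\qquad U(1)=0\,,
\end{equation}
with $c>0$, and $c=K_d$ when $q=p$. So the function $\Psi(t)=U(1-t)$ belongs to $C^1([0,1])$ and minimizes $\Lambda(P_0)$. It satisfies $\Psi(0)=\Psi'(1)=0$ and $\Psi'>0$ on $[0,1)$.

We need one more property of $\Psi$. It is a radial case of the power concavity familiar for such equations (see~\cite{Sakaguchi} for $q=1$), and has a short direct proof.

\begin{lemma}\label{lem: ball}
Let $q<p$ and $\gamma=p/(p-q)$. Then $t\Psi'(t)<\gamma\Psi(t)$ for $0<t<1$.
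\end{lemma}

\begin{proof}
Let $W=|U'|^{p-1}U^{-q/p'}$ on $[0,1)$. Differentiating and using~\eqref{eq: EL} gives
\begin{equation*}
  (s^{d-1}W)'=s^{d-1}F\,,\qquad F=U^{\frac qp-1}\Bigl(c+\frac{q}{p'}W^{p'}\Bigr)>0\,.
\end{equation*}
Thus $W(s)=s^{1-d}\int_0^s\sigma^{d-1}F\,d\sigma$ and $W'=F-(d-1)W/s$. As $s\to0$, $W'(s)$ tends to $F(0)/d>0$.

Suppose that $W'$ has a first zero $s_0\in(0,1)$. Both $W$ and $U^{q/p-1}$ increase on $[0,s_0]$, and hence so does $F$. Then $W(s_0)\leq s_0F(s_0)/d$, which gives $W'(s_0)\geq F(s_0)/d>0$, a contradiction. So $W$ is strictly increasing.

Since $W^{1/(p-1)}=-\gamma\,(U^{1/\gamma})'$, the function $Z=\Psi^{1/\gamma}$ is strictly concave. As $Z(0)=0$, we obtain $tZ'(t)<Z(t)$, which is the claim.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{prop: 1D}
Let $g\colon[0,r)\to(0,\infty)$ be concave and non-increasing, and let $P=g^{d-1}$. Then $\mathcal K(P)\leq K_d$, with equality if and only if $g$ is a multiple of $r-t$.
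\end{proposition}

\begin{proof}
By the invariances of $\mathcal K$ we may take $r=1$. Equality then clearly holds when $g$ is a multiple of $1-t$.

\medskip
\noindent{\bf Step 1:} (The case $q=p$)
Since $g$ is concave and positive, $h=P/P_0$ is non-decreasing. By~\eqref{eq: EL}, the function $G=P_0(\Psi')^{p-1}\Psi$ satisfies $G'=\bigl((\Psi')^p-K_d\Psi^p\bigr)P_0$. It is positive on $(0,1)$, and $Gh=P(\Psi')^{p-1}\Psi$ tends to zero at both endpoints. Therefore
\begin{equation*}
  \int_0^1\bigl((\Psi')^p-K_d\Psi^p\bigr)P\,dt=\int_0^1G'h\,dt=-\int_0^1G\,dh\leq0\,,
\end{equation*}
and the inequality is strict unless $h$ is constant. This settles the case $q=p$.

\medskip
\noindent{\bf Step 2:} (A change of variable for $q<p$)
Multiply $P$ by a constant so that $\int_0^1t^aP\,dt=\int_0^1t^aP_0\,dt$. Define an increasing $C^1$ diffeomorphism $\tau$ of $(0,1)$ by
\begin{equation}\label{eq: transport}
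  \int_0^t\sigma^aP(\sigma)\,d\sigma=\int_0^{\tau(t)}\sigma^aP_0(\sigma)\,d\sigma\,,
  \qquad\mbox{so that}\qquad \Bigl(\frac t\tau\Bigr)^aP(t)\,dt=P_0(\tau)\,d\tau\,.
\end{equation}
We claim that $\tau$ expands distances on the logarithmic scale:
\begin{equation}\label{eq: theta}
  \theta(t):=\frac{t\tau'(t)}{\tau(t)}=\frac{t^{a+1}P(t)}{\tau^{a+1}P_0(\tau)}\geq1\,,\qquad 0<t<1\,.
\end{equation}
To prove this we compare $g$ with a tangent line, as is done in one-dimensional isoperimetric comparison (see for instance~\cite{Milman}). For $b\geq0$ let
\begin{equation*}
  L(b)=\int_0^1x^a\bigl(1+b(1-x)\bigr)^{d-1}dx\,,\qquad R(b)=\int_1^\infty x^a\bigl(1+b(1-x)\bigr)_+^{d-1}dx\,.
\end{equation*}
The function $L$ is increasing. The function $R$ is decreasing, and finite for $b>0$.

Fix $t$, and put $b=-tg'(t+)/g(t)\geq0$ and $b_0=\tau/(1-\tau)>0$. By concavity, $g(xt)\leq g(t)\bigl(1+b(1-x)\bigr)$ for $0\leq x<1/t$. Also $1-x\tau=(1-\tau)\bigl(1+b_0(1-x)\bigr)$. The two measures in~\eqref{eq: transport} have equal total mass, so they give equal mass to $(0,t)$ and $(0,\tau)$, and also to $(t,1)$ and $(\tau,1)$. Hence
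\begin{align*}
  \tau^{a+1}P_0(\tau)L(b_0)&=\int_0^t\sigma^aP\,d\sigma\leq t^{a+1}P(t)L(b)\,,\\
  \tau^{a+1}P_0(\tau)R(b_0)&=\int_t^1\sigma^aP\,d\sigma\leq t^{a+1}P(t)R(b)\,.
\end{align*}
If $b\leq b_0$ the first line gives $\theta(t)\geq1$, and if $b\geq b_0$ the second does. This proves~\eqref{eq: theta}.

\medskip
\noindent{\bf Step 3:} (The trial function for $q<p$)
Let $\gamma=p/(p-q)$, and note that $\gamma q=(\gamma-1)p=a$. By~\eqref{eq: theta} the quotient $t/\tau(t)$ is non-increasing, and by~\eqref{eq: transport} it tends to $P(0)^{-1/(a+1)}$ as $t\to0$. So it is bounded. Define
\begin{equation*}
  \psi(t)=\int_0^t\Bigl(\frac{\sigma}{\tau(\sigma)}\Bigr)^{\gamma-1}\Psi'(\tau(\sigma))\,d\sigma\,,\qquad
  f(t)=\Bigl(\frac{t}{\tau(t)}\Bigr)^{\gamma}\Psi(\tau(t))\,.
\end{equation*}
The function $\psi$ is Lipschitz, and $\psi(0)=f(0+)=0$. By~\eqref{eq: transport},
\begin{equation}\label{eq: preserved}
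  \int_0^1(\psi')^pP\,dt=\int_0^1(\Psi')^pP_0\,d\tau\,,\qquad\int_0^1f^qP\,dt=\int_0^1\Psi^qP_0\,d\tau\,.
\end{equation}
Differentiating $f$, and using~\eqref{eq: theta} and Lemma~\ref{lem: ball}, we find
\begin{equation}\label{eq: key}
  \psi'(t)-f'(t)=\Bigl(\frac t\tau\Bigr)^{\gamma-1}\bigl(\theta(t)-1\bigr)\Bigl(\frac{\gamma\Psi(\tau)}{\tau}-\Psi'(\tau)\Bigr)\geq0\,.
\end{equation}
Thus $\psi\geq f\geq 0$, and~\eqref{eq: preserved} gives $\Lambda(P)\leq\Lambda(P_0)$. By our normalization of $P$ this is $\mathcal K(P)\leq K_d$.

If equality holds, then $\psi=f$. The last factor in~\eqref{eq: key} is strictly positive, so $\theta\equiv1$. Then $\tau(t)=t$, and consequently $P=P_0$.
\end{proof}

It may help to compare this with the arguments behind~\eqref{eq: known}. For $q=1$ the best web function is explicit, namely $(\psi')^{p-1}=|\Omega_t|/|\partial\Omega_t|$, and the task is to estimate a given integral. For $q>1$ there is no such formula. The change of variable~\eqref{eq: transport} takes its place: it carries the minimizer of the ball over to $\Omega$ while keeping both the energy and the moment of $\delta$ fixed.

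We next treat the denominator in~\eqref{eq: ratio}. The decomposition into normal segments used here is Makai's~\cite{Makai}, in the form given in~\cite{PZ}.

\begin{lemma}\label{lem: Makai}
For every bounded convex domain $\Omega\subset\R^d$, $d\geq2$, we have $\lam(\Omega)\|\delta\|^p_{L^a(\Omega)}>K_1$.
\end{lemma}

\begin{proof}
Let $\psi\in W^{1,p}(0,\ell)$ with $\psi(0)=0$. Reflecting $\psi$ evenly about $\ell$ and using the definition of $K_1$ on $(0,2\ell)$, we obtain
\begin{equation}\label{eq: segment}
  K_1^{1/p}\|\psi\|_{L^q(0,\ell)}\leq\|t\|_{L^a(0,\ell)}\|\psi'\|_{L^p(0,\ell)}\,.
\end{equation}
The powers of $2$ cancel because $1/q=1/a+1/p$.

Suppose first that $\Omega$ is a polytope, with inward unit normal $n$. Up to a null set, $\Omega$ is the disjoint union of segments $\{y+tn(y):0<t<\ell(y)\}$, $y\in\partial\Omega$. On these segments $\delta=t$ and $\nabla\delta=n(y)$, and the volume element is $dt\,d\sigma(y)$. Apply~\eqref{eq: segment} on each segment, take the $L^q(\partial\Omega)$-norm, and use H\"older's inequality. This gives
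\begin{equation}\label{eq: directional}
  K_1^{1/p}\|u\|_{L^q(\Omega)}\leq\|\delta\|_{L^a(\Omega)}\|\nabla u\cdot\nabla\delta\|_{L^p(\Omega)}\,,\qquad u\in W^{1,p}_0(\Omega)\,.
\end{equation}
A general $\Omega$ is the limit of polytopes containing it. Their distance functions are concave on $\Omega$ and converge uniformly to $\delta$, so their gradients converge almost everywhere. By dominated convergence~\eqref{eq: directional} holds for $\Omega$. This proves the non-strict inequality.

Assume now that equality holds, and let $u\geq0$ be a minimizer in~\eqref{eq: def lambda}. By~\eqref{eq: directional}, $\nabla u$ is parallel to $\nabla\delta$ almost everywhere. In the coordinates~\eqref{eq: coordinates} the angular derivatives of $u$ then vanish. Since $\mathbb S^{d-1}$ is connected, $u=\psi\circ\delta$ for some $\psi\geq 0$.

Write $P_\Omega(t)=\mu((t,r])$ with a finite measure $\mu$ on $(0,r]$. As $P_\Omega$ is strictly decreasing, $\mu$ charges every subinterval. Taking the $L^q(d\mu(\ell))$-norm of~\eqref{eq: segment} and using H\"older's inequality gives~\eqref{eq: directional} for $u$ once more. So equality holds in~\eqref{eq: segment} for $\mu$-almost every $\ell$.

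Choose two such values $\ell_1<\ell_2<r$ with $\psi\not\equiv0$ on $(0,\ell_1)$. The corresponding Euler--Lagrange equations are
\begin{equation*}
  |\psi'(t)|^{p-2}\psi'(t)=c_i\int_t^{\ell_i}\psi^{q-1}\,d\sigma\,,\qquad 0<t<\ell_i\,,\quad i=1,2\,,
\end{equation*}
with $c_i>0$, where $\psi^0$ is read as $1$. The equation for $i=2$ shows that $\psi$ is $C^1$ and non-decreasing on $[0,\ell_2]$, and then that $\psi'(\ell_1)>0$. The equation for $i=1$ gives $\psi'(\ell_1)=0$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: moment}]
The first inequality in~\eqref{eq: moment} is Lemma~\ref{lem: Makai}, and the second holds by definition. The third, with its equality case, follows from Proposition~\ref{prop: 1D} for $P=P_\Omega$ together with~\eqref{eq: tangential}.

Balls give equality in the last two inequalities. Conversely, suppose that both are equalities. Then $\Omega$ is tangential and $u=\Psi(\delta/r)$ minimizes~\eqref{eq: def lambda}. So $u$ is a bounded weak solution of $-\Delta_pu=cu^{q-1}$ for some $c>0$, and such solutions are $C^1$ in $\Omega$ by~\cite{Tolksdorf}. Since $\Psi'>0$ on $[0,1)$, the function $\delta$ is $C^1$ on $\{0<\delta<r\}$. Hence $\partial\Omega_t$ is $C^1$ for $0<t<r$.

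Let $\nu$ be the outer normal of $\Omega_t$. This set contains the ball of radius $r-t$ centred at the origin, so $x\cdot\nu\geq r-t$ on $\partial\Omega_t$. On the other hand, by~\eqref{eq: tangential},
\begin{equation*}
  \int_{\partial\Omega_t}x\cdot\nu\,d\sigma=d|\Omega_t|=(r-t)|\partial\Omega_t|\,.
\end{equation*}
Therefore $x\cdot\nu\equiv r-t$, which means that the support function of $\Omega_t$ is constant. So each $\Omega_t$ is a ball centred at the origin, and so is $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: ratio}]
The inequalities~\eqref{eq: ratio} follow from~\eqref{eq: moment}, and we have seen that the ratio equals $1$ for balls.

For optimality we need tangential domains which nearly saturate Lemma~\ref{lem: Makai}. Flattened simplices have both properties, because away from the edge of the base they resemble slabs. They occur as extremal families in the planar results of~\cite{CFG,FGL}, and in all dimensions in Larson's gradient bound for the torsion function~\cite{Larson}.

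Fix an open simplex $S\subset\R^{d-1}$. Let $h\colon S\to(0,1]$ be the piecewise affine function whose subgraph is a cone of height one over $S$, with apex above an interior point. The set
\begin{equation*}
  T_\eps=\{(x',x_d):x'\in S\,,\ 0<x_d<2\eps h(x')\}
\end{equation*}
is a simplex, hence tangential. By Theorem~\ref{thm: moment} it is enough to show that
\begin{equation}\label{eq: goal}
  \limsup_{\eps\to0}\lam(T_\eps)\|\delta_{T_\eps}\|_{L^a(T_\eps)}^p\leq K_1\,.
\end{equation}

Let $\phi\in C^1([-1,1])$ be a minimizer for $\lam(B^1)$, and let $\eta\geq0$ be a non-zero Lipschitz function with compact support in $S$. Take
\begin{equation*}
  u(x',x_d)=\eta(x')\,\phi\Bigl(\frac{x_d}{\eps h(x')}-1\Bigr)\,.
\end{equation*}
The gradient of $u$ in $x'$ is bounded uniformly in $\eps$, while $\partial_{x_d}u$ is of order $1/\eps$. Hence
\begin{equation*}
  \lam(T_\eps)\leq\bigl(1+o(1)\bigr)\,\eps^{1-p-\frac pq}\,\lam(B^1)\,\frac{\int_S\eta^ph^{1-p}\,dx'}{\bigl(\int_S\eta^qh\,dx'\bigr)^{p/q}}\,.
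\end{equation*}
Moreover $\delta_{T_\eps}\leq\min\{x_d,2\eps h-x_d\}$, and so
\begin{equation*}
  \|\delta_{T_\eps}\|_{L^a(T_\eps)}^p\leq\eps^{p+\frac pa}\,\|\delta_{B^1}\|_{L^a(B^1)}^p\,\|h^{1+\frac1a}\|_{L^a(S)}^p\,.
\end{equation*}
In the product the powers of $\eps$ cancel. The left side of~\eqref{eq: goal} is thus at most $K_1Q(\eta)$, where
\begin{equation*}
  Q(\eta)=\|h^{1+\frac1a}\|_{L^a(S)}^p\,\frac{\int_S\eta^ph^{1-p}\,dx'}{\bigl(\int_S\eta^qh\,dx'\bigr)^{p/q}}\,.
\end{equation*}
If $q=p$, take $\eta=(h-\kappa)_+$. Then $Q(\eta)\leq\kappa^{-p}$, which tends to $1$ as $\kappa\uparrow1$. If $q<p$, take $\eta=(h-\kappa)_+^{p/(p-q)}$ and let $\kappa\downarrow0$. Both integrals in the quotient increase to $\int_Sh^{a+1}\,dx'$. Since $p/a+1-p/q=0$, again $Q(\eta)\to1$. This proves~\eqref{eq: goal}.
\end{proof}

\section{Perimeter bounds and maximizing sequences}

\begin{proof}[Proof of Corollary~\ref{cor: perimeter}]
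The function $s(t)=(|\Omega_t|/|\Omega|)^{1/d}$ is concave and decreases from $1$ to $0$ on $[0,r)$. Therefore
\begin{equation*}
  |s'(t)|\geq|s'(0)|=\frac{|\partial\Omega|}{d|\Omega|}\,,\qquad P_\Omega(t)=d|\Omega|\,s(t)^{d-1}|s'(t)|\,.
\end{equation*}
Given a Lipschitz function $\psi$ with $\psi(0)=0$, write $\psi=\chi\circ s$ and put $v(x)=\chi(|x|)$. Then $v\in W^{1,p}_0(B^d)$, and
\begin{equation*}
  \int_0^r|\psi|^qP_\Omega\,dt=\frac{|\Omega|}{|B^d|}\int_{B^d}|v|^q\,dx\,,\qquad
  \int_0^r|\psi'|^pP_\Omega\,dt\geq\Bigl(\frac{|\partial\Omega|}{d|\Omega|}\Bigr)^p\frac{|\Omega|}{|B^d|}\int_{B^d}|\nabla v|^p\,dx\,.
\end{equation*}
This gives the first inequality in~\eqref{eq: perimeter}. If $\Omega$ is tangential, then $s(t)=1-t/r$ by~\eqref{eq: tangential}, and equality holds.

The second inequality follows from the first and~\eqref{eq: ratio}. The simplices $T_\eps$ give equality in the first and asymptotic equality in~\eqref{eq: ratio}, so its constant is optimal.
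\end{proof}

\begin{remark}\label{rem: q>p}
The proof of the first inequality in~\eqref{eq: perimeter} applies to any finite $q>p$ for which $\lam(B^d)>0$. Consider the boxes $\Omega_N=(-1,1)\times(-N,N)^{d-1}$ with $N\geq1$. Then $J(\Omega_N)\to0$ as $N\to\infty$, and hence $\web(\Omega_N)\to\infty$. On the other hand $\lam(\Omega_N)\leq\lam(B^d)$ by inclusion. So the ratio in~\eqref{eq: ratio} is unbounded for such $q$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor: sequences}]
Normalize so that $r(\Omega_j)=1$ and $B^d\subset\Omega_j$. By~\eqref{eq: moment}, the hypothesis implies
\begin{equation*}
  \lam(\Omega_j)\|\delta_{\Omega_j}\|^p_{L^a(\Omega_j)}\to K_1\qquad\mbox{and}\qquad\mathcal K(P_{\Omega_j})\to K_d\,.
\end{equation*}

Suppose that $D(\Omega_j)$ is bounded along a subsequence. By the Blaschke selection theorem~\cite[Theorem~1.8.7]{Schneider}, a further subsequence converges in the Hausdorff metric to a bounded convex domain $\Omega\supset B^d$. For each $\eps>0$ we then have $(1-\eps)\Omega\subset\Omega_j\subset(1+\eps)\Omega$ for large $j$. Both $\lam$ and $\|\delta\|_{L^a}$ are monotone under inclusion and homogeneous under dilations. Hence $\lam(\Omega)\|\delta_\Omega\|_{L^a(\Omega)}^p=K_1$, which contradicts Lemma~\ref{lem: Makai}. This proves the first assertion.

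The functions $g_j=(P_{\Omega_j}/|\partial\Omega_j|)^{1/(d-1)}$ are concave and non-increasing, with $1-t\leq g_j\leq1$. Any subsequence has a further subsequence converging pointwise on $[0,1)$ to a function $g$ with the same properties. For each Lipschitz $\psi$, the quotient in~\eqref{eq: def Lambda} converges along this subsequence by dominated convergence. The moment in the definition of $\mathcal K$ converges as well. It follows that
\begin{equation*}
  \mathcal K(g^{d-1})\geq\limsup_{j\to\infty}\mathcal K(g_j^{d-1})=K_d\,.
\end{equation*}
By the equality case of Proposition~\ref{prop: 1D}, $g(t)=1-t$. We conclude that
\begin{equation*}
  \frac{|\Omega_j|}{|\partial\Omega_j|}=\int_0^1g_j^{d-1}\,dt\to\frac1d\,,
\end{equation*}
which is the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} V.~Amato, N.~Gavitone, and R.~Sannipoli, \emph{The Makai inequality in higher dimensions: qualitative and quantitative aspects}, arXiv:2604.14000.

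\bibitem{BPZ} L.~Brasco, F.~Prinari, and A.~C. Zagati, \emph{Sobolev embeddings and distance functions}, Adv. Calc. Var. \textbf{17} (2024).

\bibitem{Crasta} G.~Crasta, \emph{Estimates for the energy of the solutions to elliptic Dirichlet problems on convex domains}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{134} (2004), 89--107.

\bibitem{CFG} G.~Crasta, I.~Fragal\`a, and F.~Gazzola, \emph{A sharp upper bound for the torsional rigidity of rods by means of web functions}, Arch. Ration. Mech. Anal. \textbf{164} (2002), 189--211.

\bibitem{FGL} I.~Fragal\`a, F.~Gazzola, and J.~Lamboley, \emph{Sharp bounds for the $p$-torsion of convex planar domains}, in: Geometric properties for parabolic and elliptic PDE's, Springer INdAM Ser.~2, Springer, 2013; arXiv:1112.5050.

\bibitem{Gazzola} F.~Gazzola, \emph{Existence of minima for nonconvex functionals in spaces of functions depending on the distance from the boundary}, Arch. Ration. Mech. Anal. \textbf{150} (1999).

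\bibitem{Hersch} J.~Hersch, \emph{Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum}, Z. Angew. Math. Phys. \textbf{11} (1960), 387--413.

\bibitem{Kajikiya} R.~Kajikiya, \emph{A priori estimate for the first eigenvalue of the $p$-Laplacian}, Differential Integral Equations \textbf{28} (2015), 1011--1028.

\bibitem{Larson} S.~Larson, \emph{A sharp multidimensional Hermite--Hadamard inequality}, Int. Math. Res. Not. IMRN (2022), no.~2.

\bibitem{Makai} E.~Makai, \emph{On the principal frequency of a membrane and the torsional rigidity of a beam}, in: Studies in mathematical analysis and related topics, Stanford Univ. Press, 1962, 227--231.

\bibitem{Milman} E.~Milman, \emph{Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition}, J. Eur. Math. Soc. \textbf{17} (2015), 1041--1078.

\bibitem{Perelmuter} M.~A. Perelmuter, \emph{A sharp lower bound for torsional rigidity of convex domains}, arXiv:2610.39666.

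\bibitem{Polya} G.~P\'olya, \emph{Two more inequalities between physical and geometrical quantities}, J. Indian Math. Soc. \textbf{24} (1960), 413--419.

\bibitem{PZ} F.~Prinari and A.~C. Zagati, \emph{On the sharp Makai inequality}, J. Convex Anal. \textbf{31} (2024).

\bibitem{Protter} M.~H. Protter, \emph{A lower bound for the fundamental frequency of a convex region}, Proc. Amer. Math. Soc. \textbf{81} (1981), 65--70.

\bibitem{Sakaguchi} S.~Sakaguchi, \emph{Concavity properties of solutions to some degenerate quasilinear elliptic Dirichlet problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{14} (1987), 403--421.

\bibitem{Schneider} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second ed., Cambridge University Press, 2014.

\bibitem{Tolksdorf} P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

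\end{thebibliography}

\end{document}
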